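# OKA'S PRINCIPLE BY APPROXIMATION ON TUBES

Claude

*Autonomous unpublished manuscript*

## 1. Oka's principle and sprays.

This paper gives a short proof of Gromov's Oka principle [Gro] for holomorphic fiber bundles over Stein manifolds, in the parametric form with approximation established by Forstnerič and Prezelj ([FP1], theorems 1.3 and 1.4). The argument never uses local triviality, so it also proves the corresponding theorem for submersions. It requires only the classical facts of Stein theory listed in sect. 2.

**1.1 Definition.** (Gromov [Gro]) *A **spray** for a holomorphic submersion $h\colon Z\to X$ consists of a holomorphic vector bundle $p\colon E\to Z$ and a holomorphic map $s\colon E\to Z$ such that $h\circ s=h\circ p$, $s(0_z)=z$, and $ds$ maps $E_z\subset T_{0_z}E$ onto $\ker dh_z$ for all $z\in Z$. We say that $h$ has **local sprays** if $X$ is covered by open sets $U$ for which $h^{-1}(U)\to U$ has a spray.*

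A spray on a manifold $F$ is a spray for the map of $F$ to a point. It induces a spray for $U\times F\to U$, so every holomorphic fiber bundle with fiber $F$ then has local sprays.

**1.2 Definition.** *A **family of sections** with parameter space $Y$ is a continuous map $f\colon X\times Y\to Z$ with $h(f(x,y))=x$. We write $f_y=f(\cdot,y)$. The family is **holomorphic near** $K\subset X$ if all $f_y$ are holomorphic on one neighborhood of $K$.*

**1.3 Theorem.** *Let $h\colon Z\to X$ be a holomorphic submersion with local sprays onto a Stein manifold, for instance a holomorphic fiber bundle whose fiber has a spray. Let $Y$ be a compact Hausdorff space, $Y_0\subset Y$ a compact subset, and $K\subset X$ a compact $\mathcal O(X)$-convex set, possibly empty. Suppose that the family of sections $f\colon X\times Y\to Z$ is holomorphic near $K$, and that $f_y$ is holomorphic on $X$ for all $y$ in an open set $Y'\supset Y_0$. Given a metric $d$ inducing the topology of $Z$ and $\epsilon>0$, there is a homotopy of families $H_t\colon X\times Y\to Z$ $(0\le t\le1)$ such that*

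*(a) $H_0=f$, and $H_1(\cdot,y)$ is holomorphic on $X$ for every $y\in Y$,*

*(b) $H_t=f$ on $X\times Y_0$ for all $t$, and*

*(c) $d(H_t,f)<\epsilon$ on $K\times Y$ for all $t$.*

**1.4 Corollary.** *For such $h$, the inclusion of the space of holomorphic sections into the space of continuous sections is a weak homotopy equivalence. In particular, every continuous section is homotopic to a holomorphic one, and homotopic holomorphic sections are homotopic through holomorphic sections.*

*Proof.* Consider a family parametrized by a closed ball $Y\subset\mathbb R^n$, $n\ge0$, with $f_y$ holomorphic for $y\in Y_0=\partial Y$. A radial reparametrization makes $f_y$ holomorphic for $y$ near $Y_0$. Theorem 1.3 then deforms the family into the space of holomorphic sections, keeping it fixed on $Y_0$. ♠

We briefly review the earlier proofs. Grauert [Gra] treated fibers which are complex Lie groups, and Henkin and Leiterer [HL2] reproved his theorem by attaching bumps to the sublevel sets of a strongly plurisubharmonic Morse function. The proof in [FP1] combines their method with Gromov's sprays. Forstnerič later simplified it and weakened the hypothesis to the convex approximation property ([Fo1], [Fo2], [Fo3]). The resulting standard proof is in chapter 5 of [Fo4]. It uses convex bumps in local coordinates, crosses each critical point with a totally real handle and a specially built plurisubharmonic function, and carries homotopies and parameters through the induction. Submersions have needed a different induction, over Cartan strings and holomorphic complexes [FP2], which Studer [Stu] turned into a theorem on sheaves. The recent criteria for the Oka property in [Kus] and [ADG] lead to convex approximation and rely on Forstnerič's theorem from there on.

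Our proof puts the topology into additional variables. Suppose for the moment that there are no parameters, and fix a large compact set $L\subset X$. If a pluriharmonic map $u\colon X\to\mathbb R^k$ expands distances strongly, then $f$ is nearly constant on each set $\{x\in L: |w-u(x)|\le1\}$. This lets us approximate $f(x)$ by $a(x,u(x))$, where $a$ is *holomorphic* near the tube
$$S=\{(x,w)\in L\times\mathbb R^k: |w-u(x)|\le 1\}\subset X\times\mathbb C^k .$$
We then approximate $a$ on $S$ by a map $b$ which is holomorphic near $L\times\Delta$, for a large ball $\Delta\subset\mathbb C^k$. The sections
$$x\mapsto b\bigl(x,(1-t)u(x)\bigr)\qquad(0\le t\le 1)$$
join an approximation of $f$ to the holomorphic section $b(\cdot,0)$.

The passage from $a$ to $b$ meets no topological obstruction. One gets from $L\times\Delta$ down to a neighborhood of $S$ by repeatedly cutting off a small cap around the point farthest from the origin. All the sets involved have convex fibers over $X$, so the homotopy needed at each cap is a linear contraction in $w$. Thus Morse theory, handles, Cartan strings and iterated sprays do not occur, and approximation and gluing by sprays are needed only for single maps.

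As far as we know, the reduction to tubes and the proof of theorem 2.2 by fiberwise contraction are new. Several of the tools are not:

- Lemma 3.1 and corollary 3.2 are standard consequences of the tubular neighborhood theorem.
- Theorem 3.3 is due to Gromov. Our open and closed argument resembles one in sect. 2 of [Kus], where convex sets are also cut by half-spaces.
- Steps 1 and 3 of proposition 4.1 are the usual gluing of sprays ([Gro], [FP1], [Fo4]). See sect. 2 of [ADG] for the same contraction argument.
- Parameters are complexified in [Fo3] and [FSi], and lemma 5.1 is related to the Stein neighborhood theorems of [FWo] and [Pol].
- The tube plays the role of Gromov's complex of local holomorphic sections.

We do not treat interpolation, singular bases or the weaker hypothesis of [Fo2]. None of these is part of the theorem in [FP1].

In sect. 2 we state the approximation theorem for tubes and reduce theorem 1.3 to an inductive step, theorem 2.3. The approximation theorem is proved in sects. 3 and 4. Sect. 5, which uses no sprays, contains the two lemmas that produce the map $a$. In sect. 6 we prove theorem 2.3.

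## 2. Tubes and the inductive step.

We use the following classical results, in which $M$ is a Stein manifold. For (A)–(C) see [Hör], chapters 5 and 7.

**(A)** $M$ embeds properly and holomorphically in a Euclidean space. A complex manifold with a smooth strongly plurisubharmonic exhaustion function is Stein.

**(B)** If $K\subset M$ is compact and $\mathcal O(M)$-convex and $U\supset K$ is open, then $M$ has a smooth strongly plurisubharmonic exhaustion function which is negative on $K$ and positive off $U$. Its closed sublevel sets are $\mathcal O(M)$-convex. In particular, $K$ has a basis of compact $\mathcal O(M)$-convex neighborhoods whose interiors are smoothly bounded, strongly pseudoconvex and Stein.

**(C)** A holomorphic section of a vector bundle on $M$, defined near such a set $K$, is a uniform limit on $K$ of global holomorphic sections (Oka–Weil). Every surjection of holomorphic vector bundles on $M$ splits.

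**(D)** (Siu [Siu], Docquier and Grauert [DGr]) A locally closed Stein submanifold $N$ of any complex manifold has a Stein neighborhood. It also has a neighborhood which is biholomorphic, by a map fixing $N$, to a neighborhood of the zero section of a holomorphic vector bundle over $N$.

**(E)** ([Ker], [HL1]) On a smoothly bounded strongly pseudoconvex open set $\Omega\Subset M$, the equation $\bar\partial v=\omega$ for bounded, smooth, $\bar\partial$-closed $(0,1)$-forms $\omega$ has a linear solution operator $\mathcal T$ which is bounded in the sup norms.

Fix an embedding $\iota\colon X\to\mathbb C^N$ as in (A). For a complex manifold $P$, a **lift** on a subset of $X\times P$ is a map $a$ into $Z$ with $h(a(x,w))=x$. Lifts correspond to sections of $h\times\mathrm{id}\colon Z\times P\to X\times P$, and the image $\{(a(x,w),w)\}$ of this section is called the graph of $a$. A spray for $h$ over $U$ induces one for $h\times \mathrm{id}$ over $U\times P$.

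**2.1 Definition.** *Let $L\subset X$ be compact and $\mathcal O(X)$-convex, and let $u\colon X\to\mathbb R^k$ be the real part of a holomorphic map. The **tube** around $u$ over $L$ is*
$$S=\{(x,w)\in L\times\mathbb R^k: |w-u(x)|\le1\}\subset X\times\mathbb C^k .$$

**2.2 Theorem.** *Let $h\colon Z\to X$ be a holomorphic submersion with local sprays onto a Stein manifold. Let $S$ be a tube over $L$, and let $\Delta\subset\mathbb C^k$ be a closed ball with $S\subset L\times\Delta$. Every holomorphic lift near $S$ is a uniform limit on $S$ of holomorphic lifts near $L\times\Delta$.*

From this we shall deduce the inductive step.

**2.3 Theorem.** *Under the hypotheses of theorem 1.3, let $K_1\subset X$ be compact. There is a homotopy of families $H_t\colon X\times Y\to Z$ such that $H_0=f$, $H_1$ is holomorphic near $K_1$, the homotopy is fixed for $y$ in a neighborhood of $Y_0$, and $d(H_t,f)<\epsilon$ on $K\times Y$.*

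*Proof of theorem 1.3.* After adding to $d$ a complete metric that induces the topology, we may assume that $d$ is complete. Choose compact $\mathcal O(X)$-convex sets $K=K_0\subset K_1\subset\cdots$ whose interiors cover $X$, and put $f^0=f$.

Theorem 2.3 gives successively homotopies $H^j$ from $f^j$ to a family $f^{j+1}$ which is holomorphic near $K_{j+1}$. Each $H^j$ is fixed for $y$ near $Y_0$, so $f^{j+1}$ again satisfies the hypotheses, and we can arrange
$$d(H^j_t,f^j)<2^{-j-2}\epsilon\quad\text{on }K_j\times Y .$$
Run $H^j$ on the time interval $[1-2^{-j},1-2^{-j-1}]$. As $t\to1$, the resulting homotopy $H_t$ converges uniformly on each $K_j\times Y$. The limit $H_1$ equals $\lim f^j$, so it is holomorphic in $x$. Properties (b) and (c) follow from the construction. ♠

## 3. Right inverses and the h-Runge theorem.

**3.1 Lemma.** *Let $\sigma\colon E\to M$ be a holomorphic map of complex manifolds, $N\subset M$ a locally closed Stein submanifold, and $v\colon N\to E$ a holomorphic map with $\sigma\circ v=\mathrm{id}_N$. If $\sigma$ is a submersion at the points of $v(N)$, then $v$ extends to a holomorphic right inverse of $\sigma$ on a neighborhood of $N$.*

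*Proof.* The set $N'=v(N)$ is a locally closed Stein submanifold of $E$. By (D) we may assume that $E$ is a neighborhood of the zero section in a vector bundle $\nu\to N'$. The differential of $\sigma$ induces a surjection of $\nu$ onto the normal bundle of $N$, and by (C) some subbundle $\nu'$ is mapped isomorphically.

The restriction of $\sigma$ to $\nu'\cap E$ is then locally biholomorphic along $N'$, and it maps $N'$ homeomorphically onto $N$. Hence it maps a neighborhood of $N'$ in $\nu'$ biholomorphically onto a neighborhood of $N$. Its inverse extends $v$. ♠

**3.2 Corollary.** *Let $\sigma\colon W\to M$ be a holomorphic submersion with $W$ Stein. There are a holomorphic map $e\colon W\to\mathbb C^n$ and a holomorphic map $r$ into $W$, defined near $(\sigma,e)(W)$ in $M\times\mathbb C^n$, such that*
$$\sigma(r(m,\xi))=m,\qquad r(\sigma(z),e(z))=z .$$

*Proof.* Let $e$ be a proper embedding. Apply lemma 3.1 to $\sigma\times\mathrm{id}\colon W\times\mathbb C^n\to M\times\mathbb C^n$, with $N=(\sigma,e)(W)$ and $v(\sigma(z),e(z))=(z,e(z))$. Take for $r$ the first component of the extension. ♠

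The next theorem is the only place where we use a spray.

**3.3 Theorem.** (Gromov) *Let $Z\to M$ be a holomorphic submersion onto a Stein manifold, with a spray $(E,p,s)$. Let $a_t$ $(0\le t\le1)$ be a homotopy of holomorphic sections over a neighborhood $O$ of a compact $\mathcal O(M)$-convex set $A$. If $a_0$ is a uniform limit on $A$ of global holomorphic sections, then so is $a_1$.*

*Proof.* We may assume that $O$ is Stein. The set of $t$ for which $a_t$ is such a limit is closed and contains $0$. We show that it is open.

Let $t$ belong to this set. By definition 1.1, the map $(p,s)\colon E\to Z\times_MZ$ is a submersion along the zero section. Lemma 3.1, applied to $N=\{(z,z):z\in a_t(O)\}$ and $v(z,z)=0_z$, gives a holomorphic map $v$ near $N$ with
$$v(z,z')\in E_z,\qquad s(v(z,z'))=z' .$$
Choose a global holomorphic section $b$ so close to $a_t$ on $A$ that $(b,a_t)(A)$ lies in the domain of $v$. For $t'$ near $t$, the map $v(b,a_{t'})$ is then a holomorphic section of $b^*E$ near $A$. By (C) it is a uniform limit on $A$ of global holomorphic sections $v_j$ of $b^*E$. The global sections $s\circ v_j$ converge to $a_{t'}$ uniformly on $A$. ♠

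## 4. Extending holomorphic lifts across caps.

In this section $M=X\times\mathbb C^k$, with points $m=(x,w)$, and $\mathbb B_c$ is the open ball of radius $c$ about $0$ in $\mathbb C^n$.

**4.1 Proposition.** *Let $D\subset M$ be compact and $\mathcal O(M)$-convex, let $\ell$ be the real part of a holomorphic function on $M$, and set*
$$A=D\cap\{\ell\le0\},\qquad B=D\cap\{\ell\ge0\}.$$
*Assume that the fibers of $A$ over $X$ are convex. Assume also that there are a point $w_0\in\mathbb C^k$ and a compact $\mathcal O(X)$-convex set $L_0$ such that $h$ has a spray over a neighborhood of $L_0$ and*
$$B\subset L_0\times\mathbb C^k,\qquad L_0\times\{w_0\}\subset A .$$
*Then every holomorphic lift $a$ near $A$ is a uniform limit on $A$ of holomorphic lifts near $D$.*

*Proof. Step 1: thickening.* The set $A$ is $\mathcal O(M)$-convex, so $a$ is holomorphic on a Stein neighborhood $O$ of $A$. By (D) its graph has a Stein neighborhood in $Z\times\mathbb C^k$. Apply corollary 3.2 to the projection of this neighborhood to $M$, and let $\tilde a(m,\xi)$ be the $Z$-component of
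$$r\bigl(m,\;e(a(m),w)+\xi\bigr).$$
This is a lift with $\tilde a(m,0)=a(m)$. Since $e$ is a right inverse of $r(m,\cdot)$ on the fiber over $m$, the map $\tilde a(m,\cdot)$ is a submersion into $h^{-1}(x)$ at $\xi=0$. After shrinking the Stein neighborhood $O$ and rescaling $\xi$, we may assume that this holds at all points of $O\times\mathbb B_3$.

Now apply lemma 3.1 to the submersion
$$O\times\mathbb B_3\times\mathbb B_3\ni(m,\xi,\xi')\mapsto(\tilde a(m,\xi'),w,\xi)\in Z\times\mathbb C^k\times\mathbb B_3 ,$$
and to the right inverse over the graph of $\tilde a$ given by $\xi'=\xi$. We obtain a holomorphic map $\Gamma$ into $\mathbb B_3$, defined near this graph, with
$$\tilde a\bigl(h(z),w,\Gamma(z,w,\xi)\bigr)=z,\qquad \Gamma\bigl(\tilde a(m,\xi),w,\xi\bigr)=\xi. \tag{4.1}$$

*Step 2: approximation.* Choose a Stein neighborhood $U$ of $L_0$ over which $h$ has a spray and such that $U\times\{w_0\}\subset O$. Put $A_0=A\cap(L_0\times\mathbb C^k)$. By convexity of the fibers, the maps
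$$\Theta_t(x,w)=\bigl(x,\,w_0+t(w-w_0)\bigr)\qquad(0\le t\le1)$$
send $A_0$ into $A$. Hence they send a small compact $\mathcal O(M)$-convex neighborhood $A_1\subset U\times\mathbb C^k$ of $A_0$ into $O$.

Since $\Theta_t$ does not move $x$, the maps $\tilde a(\Theta_t(m),\xi)$ form a homotopy of holomorphic lifts near $A_1\times\overline{\mathbb B}_2$. It ends at $\tilde a$, and its initial lift $\tilde a(x,w_0,\xi)$ is holomorphic on the whole Stein manifold $U\times\mathbb C^k\times\mathbb B_3$. Theorem 3.3 gives holomorphic lifts $b_j$ on this manifold which converge to $\tilde a$ uniformly on $A_1\times\overline{\mathbb B}_2$.

For large $j$ set $\gamma_j(m,\xi)=\Gamma(b_j(m,\xi),w,\xi)-\xi$. By (4.1),
$$b_j(m,\xi)=\tilde a\bigl(m,\xi+\gamma_j(m,\xi)\bigr),\qquad \gamma_j\to0\ \text{ uniformly on }A_1\times\overline{\mathbb B}_2. \tag{4.2}$$

*Step 3: gluing.* Note that $D\cap\{\ell=0\}\subset A_0$. By (B) and compactness, there are a smoothly bounded strongly pseudoconvex neighborhood $\Omega\Subset M$ of $D$ and a number $\eta>0$, both independent of $j$, such that
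$$\Omega_A=\Omega\cap\{\ell<\eta\}\subset O,\qquad \Omega_B=\Omega\cap\{\ell>0\}\subset U\times\mathbb C^k,\qquad C=\Omega_A\cap\Omega_B\subset A_1 .$$
Let $\chi$ be a smooth function of $\ell$ which equals $0$ for $\ell\le\eta/3$ and $1$ for $\ell\ge2\eta/3$. For a bounded holomorphic map $c\colon C\to\mathbb C^n$, extend $\chi c$ to $\Omega_A$, $(\chi-1)c$ to $\Omega_B$, and $c\,\bar\partial\chi$ to $\Omega$ by zero. By (E), the formulas
$$\mathcal Ac=\chi c-\mathcal T(c\,\bar\partial\chi),\qquad \mathcal Bc=(\chi-1)c-\mathcal T(c\,\bar\partial\chi)$$
define bounded linear operators from $H^\infty(C,\mathbb C^n)$ to $H^\infty(\Omega_A,\mathbb C^n)$ and $H^\infty(\Omega_B,\mathbb C^n)$, respectively. They satisfy $\mathcal Ac-\mathcal Bc=c$ on $C$.

By (4.2) and the Cauchy estimates, $\gamma_j$ and $\partial_\xi\gamma_j$ tend to zero uniformly on $C\times\mathbb B_1$. So for large $j$ the map $c\mapsto\gamma_j(\cdot,\mathcal Bc(\cdot))$ is a contraction of the ball $\|c\|\le(1+\|\mathcal B\|)^{-1}$ into itself. Its fixed point $c_j$ tends to $0$ and satisfies $\mathcal Ac_j=\mathcal Bc_j+\gamma_j(\cdot,\mathcal Bc_j)$ on $C$. By (4.2), the lifts
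$$\tilde a(m,\mathcal Ac_j(m))\quad(m\in\Omega_A),\qquad b_j(m,\mathcal Bc_j(m))\quad(m\in\Omega_B)$$
agree on $C$. Together they define holomorphic lifts on $\Omega$, which converge to $a$ uniformly on $A$. ♠

*Proof of theorem 2.2.* Let $a$ be a holomorphic lift near $S$. For $\eta>0$ consider the map
$$J(x,w)=\bigl(\eta\,\iota(x),\ \operatorname{Re}w-u(x),\ \eta^{-1}\operatorname{Im}w\bigr)$$
into the real Euclidean space $\mathbb R^{2N+2k}$. Its components are real parts of holomorphic functions, and they are affine in $w$.

As $\eta\to0$, the set $Q=\{(x,w):x\in L,\ |J|\le1+\eta\}$ enters any given neighborhood of $S$, while $|J|^2\le1+\eta^2\max_L|\iota|^2$ on $S$. Fix $\eta$ so small that $a$ is holomorphic near $Q$ and $\max_S|J|<1+\eta$. Next choose $\delta>0$ so small that

(i) $\max_S|J|+\sqrt{2\delta}<1+\eta$, and

(ii) for each $x'\in L$, the $\mathcal O(X)$-convex set $L(x')=\{x\in L:\eta|\iota(x)-\iota(x')|\le\sqrt{2\delta}\}$ has a neighborhood over which $h$ has a spray, and $|u-u(x')|\le1$ on $L(x')$.

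Start with $D_0=L\times\Delta$. As long as $D_j\not\subset Q$, choose a point $m_j=(x_j,w_j)\in D_j$ at which $|J|$ is largest, and put
$$v_j=J(m_j),\qquad \ell_j=\langle J-v_j,v_j\rangle+\delta,\qquad D_{j+1}=D_j\cap\{\ell_j\le0\}.$$
All the sets $D_j$ are compact and $\mathcal O(M)$-convex, with convex fibers. On the cap $B_j=D_j\cap\{\ell_j\ge0\}$ we have
$$|J-v_j|^2=|J|^2-|v_j|^2-2\langle J-v_j,v_j\rangle\le2\delta .$$
Since $|v_j|>1+\eta$, condition (i) shows that $B_j$ misses $S$. By induction, $S\subset D_{j+1}$. The same estimate and (ii) give
$$B_j\subset L(x_j)\times\mathbb C^k,\qquad L(x_j)\times\{u(x_j)\}\subset S\subset D_{j+1}.$$
Thus proposition 4.1 applies with $D=D_j$ and $A=D_{j+1}$.

For $i>j$ we have $\ell_j(m_i)\le0$, and hence $|v_i-v_j|\ge\delta/|v_j|\ge\delta/|v_0|$. The $v_j$ lie in a bounded set, so the process stops, at some $D_l\subset Q$. Then $a$ is holomorphic near $D_l$. Applying proposition 4.1 successively for $j=l-1,\dots,0$, we approximate $a$ on $S$ by holomorphic lifts near $D_0$. ♠

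## 5. Linearizing families of sections.

The first lemma will replace sections of $Z$ by vector valued functions. The second approximates such functions on a tube.

By a **piece** in $Z$ we mean a set $\phi(C)$, where $C\subset X$ is compact and $\mathcal O(X)$-convex and $\phi$ is a holomorphic section near $C$. Every point of $Z$ is a piece. By (B) and (D), every piece has a Stein neighborhood.

Moreover, *a piece is $\mathcal O(\Omega)$-convex in each of its Stein neighborhoods $\Omega$.* Indeed, let $z$ lie in its hull. Then $h(z)\in C$. Given $g\in\mathcal O(\Omega)$, choose $g_j\in\mathcal O(X)$ converging to $g\circ\phi$ on $C$. The functions $g-g_j\circ h$ tend to zero uniformly on $\phi(C)$, hence also at $z$. So $g(z)=g(\phi(h(z)))$ for every $g$, which gives $z=\phi(h(z))$.

**5.1 Lemma.** *Let $T$ be a compact Hausdorff space and $G\subset Z\times T$ a compact set whose slices $G_\tau\subset Z$ are pieces. There are a finite set $I$, a continuous map $\lambda\colon T\to\mathbb R^I$, and a Stein open set $W\subset Z\times\mathbb C^I$ which contains $G_\tau\times\{\lambda(\tau)\}$ for all $\tau\in T$.*

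*Proof.* By compactness there are finitely many closed sets $T_j$ whose interiors cover $T$, and open sets $\Omega'_j\Subset\Omega_j\subset Z$ with $\Omega_j$ Stein, such that $G_\tau\subset\Omega_j'$ for $\tau\in T_j$. The set
$$\mathcal U=\{(z,\tau): z\in\Omega_j'\text{ for every $j$ with }\tau\in T_j\}$$
is an open neighborhood of $G$ in $Z\times T$. Denote its slices by $\mathcal U_\tau$.

Given $\tau_0\in T$, choose $j$ with $\tau_0\in\operatorname{int}T_j$. By (B) there is a strongly plurisubharmonic function on $\Omega_j$ which is negative on $G_{\tau_0}$ and positive off $\mathcal U_{\tau_0}$. Patch it with the constant $1$, using a cutoff function which has compact support in $\Omega_j$ and equals $1$ on $\Omega'_j$. The result is a smooth function $\rho_0$ on $Z$, equal to $1$ outside a compact set, such that for all $\tau$ near $\tau_0$:
$$\rho_0<0\text{ on }G_\tau,\qquad \{\rho_0\le0\}\subset\mathcal U_\tau,\qquad \rho_0\text{ is strongly plurisubharmonic on }\mathcal U_\tau. \tag{5.1}$$
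Choose finitely many such functions $\rho_i$ $(i\in I)$, and a partition of unity $\lambda=(\lambda_i)$ on $T$, so that $\rho_i$ satisfies (5.1) whenever $\lambda_i(\tau)>0$. Put
$$\rho(z,\mu)=\sum_i\mu_i\rho_i(z)\qquad(z\in Z,\ \mu\in\mathbb R^I).$$
Then $\rho(\cdot,\lambda(\tau))<0$ on $G_\tau$. If $\rho(z,\lambda(\tau))\le0$, then $\rho_i(z)\le0$ for some $i$ with $\lambda_i(\tau)>0$, so $z\in\mathcal U_\tau$. It follows that *every* $\rho_i$ with $\lambda_i(\tau)>0$ is strongly plurisubharmonic at $z$, and hence so is $\rho(\cdot,\lambda(\tau))$.

For $z$ outside a fixed compact set we have $\rho(z,\mu)=\sum\mu_i$, which is positive for $\mu$ near $\lambda(T)$. Therefore, if $P$ is a small compact neighborhood of $\lambda(T)$ in $\mathbb R^I$, the set
$$\mathcal N=\{(z,\mu)\in Z\times P:\rho\le0\}$$
is compact, and $\rho$ is strongly plurisubharmonic in $z$ at its points. Choose a smooth function $\kappa\ge0$ on $\mathbb R^I$ which vanishes on $\lambda(T)$ and is so large on $\partial P$ that $\rho+\kappa>0$ on $Z\times\partial P$. For $c>0$ set
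$$\tilde\rho(z,\zeta)=\rho(z,\operatorname{Re}\zeta)+\kappa(\operatorname{Re}\zeta)+c\,|\operatorname{Im}\zeta|^2,\qquad W=\{\operatorname{Re}\zeta\in\operatorname{int}P,\ \tilde\rho<0\}.$$
The Levi form of the first two terms does not depend on $\operatorname{Im}\zeta$, and over the compact set $\mathcal N$ it is positive in the $z$-directions. The last term adds $\frac c2|d\zeta|^2$. So for large $c$ the function $\tilde\rho$ is strongly plurisubharmonic on $W$.

The set $W$ is relatively compact, and $\tilde\rho=0$ on its boundary. Hence $-1/\tilde\rho$ is a strongly plurisubharmonic exhaustion function of $W$, and $W$ is Stein by (A). It contains all the sets $G_\tau\times\{\lambda(\tau)\}$. ♠

**5.2 Lemma.** *Let $K\subset K'\subset L$ be compact $\mathcal O(X)$-convex sets with $K\subset\operatorname{int}K'$. Let $Y$ be a compact Hausdorff space, and let $\theta\colon Y\to[0,1]$ and $\psi\colon L\times Y\to\mathbb C^n$ be continuous. Assume that each $\psi_y|_{K'}$ extends holomorphically near $K'$, and that $\psi_y$ extends holomorphically near $L$ if $\theta(y)<1$.*

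*For every $\delta>0$ there are a map $u\colon X\to\mathbb R^k$ which is the real part of a holomorphic map, a continuous map $q\colon Y\to\mathbb R^l$, and a holomorphic map $\Psi\colon X\times\mathbb C^l\times\mathbb C^k\to\mathbb C^n$, such that $|u|<1$ on $K$ and $|\Psi(x,q(y),w)-\psi(x,y)|<\delta$ on*
$$\Sigma=\{(x,y,w)\in L\times Y\times\mathbb R^k:|w-\theta(y)u(x)|\le1\}.$$

*Proof.* Choose $\eta>0$ so that $|\psi(x,y)-\psi(x',y)|<\delta$ whenever $|\iota(x)-\iota(x')|\le\eta$. Choose finitely many $g_i\in\mathcal O(X)$ with $|g_i|\le1/2$ on $K$ and $\max_i|g_i|\ge2$ on $L\setminus K'$. Let $u$ consist of the real and imaginary parts of all the maps $g_i^\nu$ and $g_i^\nu\iota$, where the integer $\nu$ is so large that
$$|u|<1\text{ on }K,\qquad 2+2\max_L|\iota|\le2^\nu\eta .$$
The identity
$$g_i^\nu(x)\bigl(\iota(x)-\iota(x')\bigr)=(g_i^\nu\iota)(x)-(g_i^\nu\iota)(x')-\bigl(g_i^\nu(x)-g_i^\nu(x')\bigr)\iota(x')$$
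shows that
$$x\in L\setminus K',\quad x'\in L,\quad |u(x)-u(x')|\le2\quad\Longrightarrow\quad|\iota(x)-\iota(x')|\le\eta. \tag{5.2}$$

For each $(y,w)$ there is a holomorphic map $X\to\mathbb C^n$ which differs from $\psi_y$ by less than $\delta$ on the slice $\Sigma_{y,w}\subset L$. If $\theta(y)<1$ or $\Sigma_{y,w}\subset K'$, this follows from (C). Otherwise $\theta(y)=1$ and the slice contains a point $x\notin K'$, and by (5.2) the constant map $\psi(x,y)$ will do. Since $\Sigma$ is compact, the same map works for all nearby $(y,w)$.

A partition of unity on the projection of $\Sigma$ to $Y\times\mathbb R^k$ now gives finitely many holomorphic maps $\psi_j\colon X\to\mathbb C^n$ and continuous real functions $\chi_j$ such that
$$\Bigl|\sum_j\chi_j(y,w)\psi_j(x)-\psi(x,y)\Bigr|<\delta\quad\text{on }\Sigma .$$
By the Stone–Weierstrass theorem, we can keep this inequality while replacing each $\chi_j$ by a polynomial $\sum_\alpha q_{j\alpha}(y)w^\alpha$ with continuous real coefficients. Take $q(y)=(q_{j\alpha}(y))$ and $\Psi(x,q,w)=\sum_{j,\alpha} q_{j\alpha}w^\alpha\psi_j(x)$. ♠

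## 6. Deforming sections over a compact set.

We now prove theorem 2.3. Choose a compact $\mathcal O(X)$-convex neighborhood $K'$ of $K$ near which $f$ is holomorphic, and a compact $\mathcal O(X)$-convex set $L$ with $K'\cup K_1\subset\operatorname{int}L$. Choose a compact neighborhood $Y_1\subset Y'$ of $Y_0$, and a continuous function $\theta\colon Y\to[0,1]$ which equals $0$ near $Y_0$ and $1$ off $Y_1$.

*Step 1: passing to functions.* Let $T$ be the quotient of $L\times Y$ in which each set $K'\times\{y\}$ $(y\in Y)$ and each set $L\times\{y\}$ $(y\in Y_1)$ is collapsed to a point. The equivalence relation is closed, so $T$ is a compact Hausdorff space. Let $G\subset Z\times T$ be the image of $L\times Y$ under $f$ and the quotient map. Each slice of $G$ is a point, a set $f_y(K')$, or a set $f_y(L)$ with $y\in Y_1$. Thus all slices are pieces.

Lemma 5.1 gives a continuous map $\lambda\colon L\times Y\to\mathbb R^I$, constant on the collapsed sets, and a Stein open set $W\subset Z\times\mathbb C^I$ containing the image of $(f,\lambda)$. Apply corollary 3.2 to the submersion $W\to X$, $(z,\zeta)\mapsto h(z)$, and let $R$ be the $Z$-component of $r$. Then $R$ is a holomorphic lift on an open subset of $X\times\mathbb C^n$, and $R(h(z),e(z,\zeta))=z$ on $W$. Set $\psi=e(f,\lambda)$, so that
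$$f(x,y)=R(x,\psi(x,y))\qquad\text{on }L\times Y .$$
Because $\lambda$ is constant on the collapsed sets, $\psi$ satisfies the hypotheses of lemma 5.2.

By compactness there is $\epsilon'\in(0,\epsilon)$ with the following property. If $f'$ is a family of sections over $L$ with $d(f',f)<\epsilon'$, then $\psi'=e(f',\lambda)$ is defined, and
$$R\bigl(x,(1-t)\psi+t\psi'\bigr)\qquad(0\le t\le1) \tag{6.1}$$
is a well defined homotopy from $f$ to $f'$ which stays within $\epsilon$ of $f$.

*Step 2: approximation on a tube.* Apply lemma 5.2 to $\psi$ with a small $\delta$. By adding a coordinate to $q$, we may assume that $q_1(y)=\theta(y)$. The compact set $q(Y)\subset\mathbb R^l$ is polynomially convex in $\mathbb C^l$. If $u=\operatorname{Re}g$ with $g$ holomorphic, then
$$S=\{(x,q(y),w):(x,y,w)\in\Sigma\}$$
is the tube around $\operatorname{Re}(q_1g(x))$ over the holomorphically convex set $L\times q(Y)\subset X\times\mathbb C^l$.

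If $\delta$ is small enough, the lift $a(x,q,w)=R(x,\Psi(x,q,w))$ is defined and holomorphic near $S$, and $a(x,q(y),w)$ is within $\epsilon'/2$ of $f(x,y)$ on $\Sigma$. Let $\Delta\subset\mathbb C^k$ be a large closed ball centered at $0$. Theorem 2.2, applied to $Z\times\mathbb C^l\to X\times\mathbb C^l$, gives a holomorphic lift $b$ near $L\times q(Y)\times\Delta$ such that
$$d\bigl(b(x,q(y),w),f(x,y)\bigr)<\epsilon'\qquad\text{for }(x,y,w)\in\Sigma. \tag{6.2}$$

*Step 3: the homotopy.* Choose a continuous function $\chi\colon X\to[0,1]$ which equals $0$ on $K$ and $1$ where $|u|\ge1$. Put
$$w(x,y)=\theta(y)\chi(x)u(x).$$
Then $(x,y,w(x,y))\in\Sigma$ for all $(x,y)\in L\times Y$. By (6.2), the family $f'(x,y)=b(x,q(y),w(x,y))$ is within $\epsilon'$ of $f$. Let $\Phi_t$ $(0\le t\le1)$ be the homotopy on $L\times Y$ obtained by following first (6.1) and then
$$b\bigl(x,q(y),(1-t)\,w(x,y)\bigr)\qquad(0\le t\le1).$$
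It has three properties.

(i) $\Phi_0=f$, and $\Phi_1(x,y)=b(x,q(y),0)$ is holomorphic in $x\in\operatorname{int}L$.

(ii) $d(\Phi_t,f)<\epsilon$ on $K\times Y$. Indeed, $w(x,y)=0$ there, so the second part of the homotopy is stationary.

(iii) If $\theta(y)=0$, then every $\Phi_t(\cdot,y)$ is holomorphic on $\operatorname{int}L$. Indeed, $w(\cdot,y)=0$ and $y\in Y_1$, so $f_y$ and $f'_y$ are holomorphic there and $\lambda(\cdot,y)$ is constant.

Finally, choose a continuous function $\alpha\colon X\to[0,1]$ which is supported in $\operatorname{int}L$ and equals $1$ near $K_1$. Choose a continuous function $\beta\colon Y\to[0,1]$ which equals $0$ near $Y_0$ and $1$ wherever $\theta>0$. Define
$$H_t(x,y)=\Phi_{t\alpha(x)\beta(y)}(x,y)\quad(x\in L),\qquad H_t(x,y)=f(x,y)\quad(x\notin L).$$
This homotopy starts at $f$, is fixed for $y$ near $Y_0$, and stays within $\epsilon$ of $f$ on $K\times Y$ by (ii). On the interior of $\{\alpha=1\}$ we have $H_1(\cdot,y)=\Phi_{\beta(y)}(\cdot,y)$. This section is holomorphic by (i) if $\beta(y)=1$, and by (iii) otherwise. Theorem 2.3 is proved, and with it theorem 1.3. ♠

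## References.

[ADG] S. An, Y.-H. Du, B. Guo, P.-C. Wang, S.-Y. Xie: A local approximation characterization of Oka manifolds. Preprint, arXiv:2610.10475 (2026).

[DGr] F. Docquier, H. Grauert: Levisches Problem und Rungescher Satz für Teilgebiete Steinscher Mannigfaltigkeiten. Math. Ann. **140**, 94–123 (1960).

[Fo1] F. Forstnerič: Holomorphic submersions from Stein manifolds. Ann. Inst. Fourier **54**, 1913–1942 (2004).

[Fo2] F. Forstnerič: Runge approximation on convex sets implies the Oka property. Ann. Math. **163**, 689–707 (2006).

[Fo3] F. Forstnerič: Oka manifolds. C. R. Math. Acad. Sci. Paris **347**, 1017–1020 (2009).

[Fo4] F. Forstnerič: Stein Manifolds and Holomorphic Mappings, 2nd ed. Springer, Cham, 2017.

[FP1] F. Forstnerič, J. Prezelj: Oka's principle for holomorphic fiber bundles with sprays. Math. Ann. **317**, 117–154 (2000); arXiv:math/0305238.

[FP2] F. Forstnerič, J. Prezelj: Oka's principle for holomorphic submersions with sprays. Math. Ann. **322**, 633–666 (2002).

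[FSi] F. Forstnerič, Á. E. Sigurðardóttir: The Oka principle for tame families of Stein manifolds. Preprint, arXiv:2510.25887 (2025).

[FWo] F. Forstnerič, E. F. Wold: Fibrations and Stein neighborhoods. Proc. Amer. Math. Soc. **138**, 2037–2042 (2010).

[Gra] H. Grauert: Holomorphe Funktionen mit Werten in komplexen Lieschen Gruppen. Math. Ann. **133**, 450–472 (1957).

[Gro] M. Gromov: Oka's principle for holomorphic sections of elliptic bundles. J. Amer. Math. Soc. **2**, 851–897 (1989).

[HL1] G. M. Henkin, J. Leiterer: Theory of Functions on Complex Manifolds. Akademie-Verlag, Berlin, 1984.

[HL2] G. M. Henkin, J. Leiterer: The Oka-Grauert principle without induction over the base dimension. Math. Ann. **311**, 71–93 (1998).

[Hör] L. Hörmander: An Introduction to Complex Analysis in Several Variables, 3rd ed. North-Holland, Amsterdam, 1990.

[Ker] N. Kerzman: Hölder and $L^p$ estimates for solutions of $\bar\partial u=f$ in strongly pseudoconvex domains. Comm. Pure Appl. Math. **24**, 301–379 (1971).

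[Kus] Y. Kusakabe: Elliptic characterization and localization of Oka manifolds. Indiana Univ. Math. J. **70**, 1039–1054 (2021).

[Pol] E. A. Poletsky: Stein neighborhoods of graphs of holomorphic mappings. J. Reine Angew. Math. **684**, 187–198 (2013).

[Siu] Y.-T. Siu: Every Stein subvariety admits a Stein neighborhood. Invent. Math. **38**, 89–100 (1976).

[Stu] L. Studer: A homotopy theorem for Oka theory. Math. Ann. **378**, 1533–1553 (2020).
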